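\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathsf{tr}}

\begin{document}

\title[Triangulations of subdivided convex polygons]
{Counting triangulations of subdivided \\ convex polygons, one ear at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Asinowski, Krattenthaler and Mansour expressed the number of triangulations
of a convex $k$-gon with $r-1$ extra points on every side by two binomial
double sums. We prove both formulas by one short induction, which uses
nothing beyond the Catalan count for convex polygons and the binomial
theorem. The same induction gives a real integral for these numbers, from
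which we recover their asymptotic behaviour for large $k$ or large $r$.
\end{abstract}

\maketitle

\section{Introduction}

Let a convex polygon with $k\ge3$ \emph{corners} be given, and cut its sides,
in cyclic order, into $r_1,\dots,r_k\ge1$ segments by inserting
\emph{subdivision points}. We call the result a \emph{subdivided convex
polygon of type} $(r_1,\dots,r_k)$. It has $n=r_1+\dots+r_k$ points, of which
$n-k$ are subdivision points. A \emph{triangulation} is a dissection of the
polygon into triangles with vertices among these points, such that no point
lies in the interior of an edge of a triangle. We write
$\tau(r_1,\dots,r_k)$ for the number of triangulations. In the
\emph{balanced} case, where all $r_i$ equal $r$, we write $\tr(k,r)$.
Without subdivision points, the answer is the classical one,
\begin{equation}\label{eq:cat}
\tr(n,1)=C_{n-2}=\binom{2n-4}{n-2}-\binom{2n-4}{n-3}.
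\end{equation}

Hurtado and Noy \cite{hn}, and later Bacher and Mouton \cite{b,bm}, used
inclusion-exclusion to write $\tau(r_1,\dots,r_k)$ as an alternating sum of
Catalan numbers. Asinowski, Krattenthaler and Mansour
\cite[Theorem~4]{akm} obtained two explicit double sums for $\tr(k,r)$,
answering a question from \cite{hn}. Their proof starts from
inclusion-exclusion, recognises a Chebyshev polynomial in the outcome,
multiplies its closed form by the Catalan generating function, passes to a
contour integral, and removes the square roots by a substitution. For the
second sum, the contour is then moved across a pole to infinity and two
integrals are averaged. They also found the asymptotic behaviour of
$\tr(k,r)$. More recently, Bouvel, F\'eray, Goaoc and Koechlin \cite{bfgk}
derived the asymptotics for $r=2$ (the double circle) by the kernel method.

The purpose of this note is to prove the theorem of Asinowski, Krattenthaler
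and Mansour without any of the steps just listed. Asking whether a single
ear is present gives a three-term recurrence for $\tau$. The finite
geometric series $1+y+\dots+y^r$ satisfy a matching recurrence, and so
a coefficient formula for $\tau$ follows by induction. This formula
contains a free constant, and the two double sums correspond to two values
of it.

The ingredients are not ours. Sorting triangulations according to ears at
subdivision points is the idea underlying \cite{hn,b,bm}, and
Observation~\ref{obs:rec} below is its one-step form. Bacher and Mouton
record the corresponding recurrence $p_r(x)=x(p_{r-1}(x)-p_{r-2}(x))$ for
their edge polynomials \cite[Section~3.4]{bm}. Our series $h_r$ is
$t^rp_r(1/(t(1-t)))$, and it can be read off from the integrand in
\cite[Proposition~3]{akm}. What we add is that the final formula can be
checked directly against the recurrence, so that everything in between may
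be dropped. No result of these papers is used in our proofs.

Section~\ref{sec:formula} contains the complete proof of the double sum
formulas (Theorem~\ref{thm:main}). In Section~\ref{sec:asy} we repeat the
induction with sines in place of geometric series, and deduce the two
asymptotic formulas for $\tr(k,r)$ from \cite{akm}
(Theorems~\ref{thm:rinf} and~\ref{thm:kinf}).

\section{A formula for $\tr(k,r)$}\label{sec:formula}

Consider a strictly convex $n$-gon in which $k$ vertices are designated as
corners, dividing the boundary into arcs of $r_1,\dots,r_k$ edges. We again
call $(r_1,\dots,r_k)$ its type. A triangulation has an \emph{ear at} the
vertex $v$ if $v$ and its two neighbours form one of its triangles. It is
\emph{legal} if it has ears only at corners.

\begin{observation}\label{obs:legal}
The $n$-gon of type $(r_1,\dots,r_k)$ has exactly $\tau(r_1,\dots,r_k)$ legal
triangulations.
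\end{observation}

\begin{proof}
In the subdivided polygon, as in the $n$-gon, two diagonals through the
interior cross if and only if their endpoints alternate along the boundary.
Hence $\tau$ counts the triangulations of the $n$-gon in which no diagonal
joins two vertices of the same arc. An ear at a non-corner produces such a
diagonal. Conversely, if there are such diagonals, take one that spans the
fewest edges of its arc. By minimality, the triangle between it and the arc
is an ear at a non-corner.
\end{proof}

For $k\le2$ we use Observation~\ref{obs:legal} as the definition of $\tau$
and $\tr$, as is done for $k=2$ in \cite{akm}. A $2$-gon has one (empty)
triangulation, in agreement with \eqref{eq:cat}.

\begin{observation}\label{obs:rec}
For $r\ge1$ and any non-empty list $\rho$ of positive integers,
\begin{equation}\label{eq:rec}
\tau(r,1,\rho)=\tau(r+1,\rho)+\tau(r-1,1,\rho),
\end{equation}
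where an entry $0$ is to be deleted.
\end{observation}

\begin{proof}
In the polygon of type $(r,1,\rho)$, let $B$ be the corner between the first
two arcs, and let $A$ and $C$ be its neighbours on the first and second arc.
Note that $C$ is a corner. The legal triangulations with no ear at $B$ are
those that remain legal when $B$ ceases to be a corner. There are
$\tau(r+1,\rho)$ of them.

From a triangulation with an ear at $B$, remove the triangle $ABC$, and
designate $A$ as a corner. This is a bijection onto the triangulations of
the polygon of type $(r-1,1,\rho)$, and it does not affect ears at vertices
other than $A,B,C$. It preserves legality in both directions, because there
was no illegal ear at $A$ to begin with: either $r=1$ and $A$ was already a
corner, or $n\ge4$ and an ear at $A$ would overlap $ABC$.
\end{proof}

We write $[t^m]f$ for the coefficient of $t^m$ in a formal power series $f$.
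Put $y=t/(1-t)$ and
\[
h_r=1+y+\dots+y^r=\frac{(1-t)^{r+1}-t^{r+1}}{(1-2t)(1-t)^r}.
\]
Clearly $(1+y)h_r=h_{r+1}+yh_{r-1}$. Since $h_1=1+y=1/(1-t)$ and $y=th_1$,
this says that
\begin{equation}\label{eq:hrec}
h_rh_1=h_{r+1}+t\,h_{r-1}h_1 .
\end{equation}

\begin{proposition}\label{prop:coef}
Let $k\ge2$ and $n=r_1+\dots+r_k$. For every constant $c$, we have
\begin{equation}\label{eq:coef}
\tau(r_1,\dots,r_k)=[t^{n-1}]\,(t+c)(1-2t)\,h_{r_1}\cdots h_{r_k}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n-k$. If $n=k$, then
$h_{r_1}\cdots h_{r_k}=(1-t)^{-n}$, and
\[
[t^m]\frac{1-2t}{(1-t)^n}
=[t^m]\left(\frac1{(1-t)^{n-1}}-\frac t{(1-t)^n}\right)
=\binom{n+m-2}{m}-\binom{n+m-2}{m-1}.
\]
This is $C_{n-2}$ for $m=n-2$ and $0$ for $m=n-1$, so \eqref{eq:coef} holds.

If $n>k$, rotate the type so that it reads $(r+1,\rho)$ with $r\ge1$. By
\eqref{eq:hrec} and $h_0=1$, the right-hand side of \eqref{eq:coef}
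satisfies \eqref{eq:rec}; the factor $t$ in \eqref{eq:hrec} accounts for the
drop from $n$ to $n-1$ in the last term. The other two types in
\eqref{eq:rec} have at least $k$ corners and fewer than $n-k$ non-corners,
so the induction hypothesis applies to both.
\end{proof}

The double sums are obtained by writing out this coefficient. As usual,
$\binom xm=x(x-1)\cdots(x-m+1)/m!$, also for negative $x$.\footnote{The
range of Theorem~\ref{thm:main} is the one in \cite{akm}. It includes the
pair $(k,r)=(1,3)$, for which the statement is purely formal: $\tr(1,3)$ has
to be read as the value $C_1-2C_0=-1$ of the inclusion-exclusion sum
\cite[(2.1)]{akm}, rather than as a count.}

\begin{theorem}[{\cite[Theorem~4]{akm}}]\label{thm:main}
If $k,r\ge1$ and $rk\ge3$, then
\begin{align}
\tr(k,r)
&=\sum_{j=0}^k\sum_{\ell=0}^{rk-(r+1)j-2}(-1)^j2^\ell
\binom kj\binom{k-2+\ell}{\ell}\binom{(r-1)k-\ell-3}{rk-(r+1)j-\ell-2}
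\label{eq:F1}\\
&=\sum_{j=0}^k\sum_{\ell=0}^{rk-(r+1)j-1}(-1)^{j+1}2^{\ell-1}
\binom kj\binom{k-3+\ell}{\ell}\binom{(r-1)k-\ell-2}{rk-(r+1)j-\ell-1}.
\label{eq:F2}
\end{align}
\end{theorem}

\begin{proof}
By the binomial theorem,
\[
G:=(1-2t)h_r^k=(1-2t)^{1-k}\sum_{j=0}^k(-1)^j\binom kj
t^{(r+1)j}(1-t)^{k-(r+1)j}.
\]
Expand the powers of $1-2t$ and $1-t$ by
$(1-z)^{-a}=\sum_{m\ge0}\binom{a+m-1}{m}z^m$, taking the term $(2t)^\ell$
from the former. This shows that the sums \eqref{eq:F1} and \eqref{eq:F2}
are, respectively,
\[
[t^{rk-2}]\,G\qquad\text{and}\qquad-\tfrac12\,[t^{rk-1}]\,(1-2t)G .
\]
For $k\ge2$, these are the cases $c=0$ and $c=-\frac12$ of \eqref{eq:coef}.

For $k=1$ we have $G=1-t+O(t^{r+1})$, so both sums are $-1$ if $r=3$ and $0$
if $r\ge4$. The latter is correct, since a triangulation of an $r$-gon has
ears at two or more vertices and there is only one corner.
\end{proof}

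\begin{remarks}
(1) As an example, $h_2^3=1+3t+9t^2+22t^3+48t^4+\cdots$, and \eqref{eq:coef}
with $c=0$ gives $\tr(3,2)=48-2\cdot22=4$.

(2) The balanced case of \eqref{eq:coef} with $c=-\frac12$ is the contour
integral of \cite[Proposition~3]{akm}, written as a coefficient. That
integral is the starting point for the results on generating functions in
\cite[Section~3]{akm}, so the proof above shortens the route to those as
well.
\end{remarks}

\section{Asymptotics}\label{sec:asy}

For estimates, a second solution of \eqref{eq:rec} is more convenient. In
the balanced case, the following integral is that of
\cite[Proposition~10]{akm} after the substitution $2u=\tan\theta$; there it
is obtained by deforming a contour.

\begin{proposition}\label{prop:int}
For $k\ge3$ and $n=r_1+\dots+r_k$, we have
\begin{equation}\label{eq:int}
\tau(r_1,\dots,r_k)=\frac4\pi\int_0^{\pi/2}(2\cos\theta)^{n-4}\sin^2\theta\,
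\prod_{i=1}^k\frac{\sin((r_i+1)\theta)}{\sin\theta}\,d\theta .
\end{equation}
\end{proposition}

\begin{proof}
Put $s_r=\sin((r+1)\theta)/\sin\theta$. Then $s_0=1$, $s_1=2\cos\theta$, and
\[
s_rs_1=s_{r+1}+s_{r-1}=s_{r+1}+(2\cos\theta)^{-1}s_{r-1}s_1 .
\]
Thus the right-hand side of \eqref{eq:int} satisfies \eqref{eq:rec}. If all
$r_i$ equal $1$, then by Wallis' integral
$\frac2\pi\int_0^{\pi/2}(2\cos\theta)^{2p}\,d\theta=\binom{2p}p$ it equals
$2\binom{2n-4}{n-2}-\frac12\binom{2n-2}{n-1}=C_{n-2}$. Induction on $n-k$
finishes the proof, as in Proposition~\ref{prop:coef}.
\end{proof}

\begin{remark}
In terms of $x=e^{2i\theta}$, the integral \eqref{eq:int} is the coefficient
of $x^{n-2}$ in $(1-x)(1+x)^{n-4}\prod_i(1+x+\dots+x^{r_i})$. For
$r_1=\dots=r_k=3$, this expression was recorded by Manyama in
\cite[A282735]{oeis}.
\end{remark}

From now on we write $m=r+1$. In the balanced case, \eqref{eq:int} becomes
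\begin{equation}\label{eq:bal}
\tr(k,r)=\frac{2^{rk-2}}\pi\int_0^{\pi/2}\cos^{rk-4}\theta\;
\frac{\sin^k(m\theta)}{\sin^{k-2}\theta}\,d\theta .
\end{equation}
As in \cite{akm}, both limits are found by rescaling the variable. We supply
the majorants needed to pass to the limit, and a separate argument for
$k=3$, where the limiting integral converges only conditionally.

\begin{theorem}[{\cite[Theorem~11]{akm}}]\label{thm:rinf}
Fix $k\ge3$. As $r\to\infty$,
\[
\tr(k,r)\sim\frac{2^{(r-1)k}r^{k-3}}\pi
\int_{-\infty}^\infty\frac{\sin^k(2u)}{u^{k-2}}\,du .
\]
\end{theorem}

\begin{proof}
Substituting $\theta=u/m$ in \eqref{eq:bal}, we get
\[
\tr(k,r)=\frac{2^{rk-2}m^{k-3}}\pi\int_0^{m\pi/2}w(u)\sin^ku\,du,
\qquad
w(u)=\frac{\cos^{rk-4}(u/m)}{(m\sin(u/m))^{k-2}} .
\]
For $r\ge2$, the function $w$ is decreasing and
$0\le w(u)\le(\pi/(2u))^{k-2}$. For fixed $u$, we have $w(u)\to u^{2-k}$ as
$r\to\infty$. Hence dominated convergence applies on every bounded interval
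$[0,A]$. The part of the integral beyond $A\ge1$ is $O(1/A)$, uniformly in
$r$. For $k\ge4$ this follows from the bound on $w$. For $k=3$ it follows
from the second mean value theorem, since $w$ decreases, $w(A)=O(1/A)$, and
$\sin^3u$ has a bounded primitive. So the integral tends to
\[
I=\int_0^\infty\frac{\sin^ku}{u^{k-2}}\,du
=2^{2-k}\int_{-\infty}^\infty\frac{\sin^k(2u)}{u^{k-2}}\,du .
\]
Finally, $I>0$. This is obvious for even $k$. For odd $k$, the contributions
of the intervals $[j\pi,(j+1)\pi]$ alternate in sign, start positive, and
strictly decrease in absolute value.
\end{proof}

\begin{theorem}[{\cite[Theorem~12]{akm}}]\label{thm:kinf}
As $k\to\infty$, uniformly in $r\ge1$,
\[
\tr(k,r)\sim\frac{\big(2^r(r+1)\big)^k}
{16\sqrt\pi\,\big(r(r+5)/6\big)^{3/2}k^{3/2}} .
\]
\end{theorem}

\begin{proof}
Let $r=r(k)$ be arbitrary, and put $V=kr(r+5)/3$ and
\[
\varphi(\theta)=\frac{\sin(m\theta)}{m\sin\theta}
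=\frac1m\sum_{j=0}^r\cos((r-2j)\theta)
=1-\frac{r(r+2)}6\theta^2+O(r^4\theta^4).
\]
With $\theta=v/\sqrt V$, Equation~\eqref{eq:bal} reads
\begin{equation}\label{eq:scaled}
\tr(k,r)=\frac{(2^rm)^k}{4\pi V^{3/2}}
\int_0^{\pi\sqrt V/2}V\sin^2\theta\,\cos^{rk-4}\theta\;
\varphi(\theta)^k\,dv .
\end{equation}
For fixed $v$ we have $r^2\theta^2\le3v^2/k$, and therefore
\[
\log\big(\cos^{rk-4}\theta\;\varphi(\theta)^k\big)
=-\frac{k\theta^2}2\Big(r+\frac{r(r+2)}3\Big)+O(1/k)=-\frac{v^2}2+O(1/k).
\]
So the integrand in \eqref{eq:scaled} tends to $v^2e^{-v^2/2}$.

To find a majorant, put $x=m\theta/2$. We claim that
$\varphi(\theta)^2\le1/(1+x^2)$ for $0<\theta\le\pi/2$. If $x\le\pi/2$, then
$m\sin\theta\ge2\sin x$ by concavity of the sine, so
$0\le\varphi(\theta)\le\cos x$, and the claim follows from $\tan x\ge x$. If
$x\ge\pi/2$, then $m\sin\theta\ge4x/\pi$, and $16x^2/\pi^2\ge1+x^2$ because
$\pi^2<12$. This proves the claim.

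Since $V\le km^2$, we have $x^2\ge v^2/(4k)$. For $k\ge4$, the absolute
value of the integrand in \eqref{eq:scaled} is thus at most
\[
v^2\Big(1+\frac{v^2}{4k}\Big)^{-k/2}\le v^2\Big(1+\frac{v^2}{16}\Big)^{-2},
\]
by Bernoulli's inequality. The right-hand side is integrable and depends on
neither $k$ nor $r$. By dominated convergence, the integral in
\eqref{eq:scaled} tends to $\int_0^\infty v^2e^{-v^2/2}\,dv=\sqrt{\pi/2}$,
which gives the stated formula.
\end{proof}

\end{document}
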